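\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\M}{\sqrt{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Ler}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}_\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

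\title[A short proof of the small Deborah number limit]
{A short proof of the small Deborah number limit for incompressible fluid-particle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fang, Qi and Wen on the global-in-time
small Deborah number limit of the Vlasov-Fokker-Planck/incompressible Navier-Stokes system in
$\R^3$. The linearized Fokker-Planck, drag and viscous terms form a single operator $K^*K$. Both
the nonlinearity and the error of the Hilbert expansion lie in the range of $K^*$. One linear
estimate and one product inequality then give the global solution and its uniform bounds by
contraction. We also show that two time-integrability assertions in the original statement must
be read locally in time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Light particles suspended in a viscous incompressible fluid are described by the scaled
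Vlasov-Fokker-Planck/Navier-Stokes (VFP-INS) system
\begin{equation}\label{VFP}
\left\{
\begin{aligned}
&\p_t f^\e+\frac1\e v\cdot\n_x f^\e=\frac1{\e^2}\dv_v\big[\n_v f^\e+(v-\e u^\e)f^\e\big],\\
&\p_t u^\e+u^\e\cdot\n_x u^\e+\n_x p^\e=\Delta_x u^\e+\frac1\e\int_{\R^3}(v-\e u^\e)f^\e\,dv,
\qquad \dv_x u^\e=0.
\end{aligned}
\right.
\end{equation}
Here $t\ge0$ and $x,v\in\R^3$. The unknowns are the particle distribution $f^\e$, the fluid
velocity $u^\e$ and the pressure $p^\e$, and $\e\in(0,1]$ is the Deborah number. As
$|x|\to\infty$, the pair $(f^\e,u^\e)$ tends to $(M,0)$, where $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.
When $\e\to0$ one expects $f^\e\to(1+m_0)M$ and $u^\e\to u_0$, where $(m_0,u_0)$ solves the
Navier-Stokes/Kramers-Smoluchowski (NS-KS) system
\begin{equation}\label{NSKS}
\left\{
\begin{aligned}
&\p_t m_0+\dv_x(u_0m_0)=\Delta_x m_0,\\
&\p_t u_0+u_0\cdot\n_x u_0+\n_x p_0=\Delta_x u_0,\qquad \dv_x u_0=0.
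\end{aligned}
\right.
\end{equation}

\subsection{Previous results and our contributions}\mbox{}

\textit{Previous results on well-posedness.}
For $\e=1$, Goudon-He-Moussa-Zhang \cite{GHMZ} constructed global classical solutions near
equilibrium on the torus, and Chae-Kang-Lee \cite{CKL} obtained global weak solutions in the whole
space. Carrillo-Duan-Moussa \cite{CDM} treated the coupling with the Euler equations by a
micro-macro decomposition. For a fluid of variable density, see Li-Ni-Shou-Wang \cite{LNSW}.

\smallskip
\textit{Previous results on the hydrodynamic limit.}
Goudon-Jabin-Vasseur \cite{GJV} introduced the scaling \eqref{VFP} and proved weak convergence in
two dimensions. The theorem considered here is due to Fang-Qi-Wen \cite[Theorem 1.1]{FQW}. It gives
global solutions in $\R^3$ for small data, with pointwise convergence at the rate $\e$. The same
authors treat compressible fluids in \cite{FQWc}. In two dimensions, Choi-Jung \cite{CJ} obtained
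rates on bounded time intervals by relative entropy, and Li-Wen \cite{LW} obtained global rates
around large solutions of \eqref{NSKS}. The proofs in \cite{FQW,FQWc,LW} combine a local existence
theory, a chain of coupled nonlinear energy estimates and a continuation argument.

\smallskip
\textit{The difficulty and our contributions.}
The kinetic equation contains a quadratic term of size $1/\e$. Moreover, the dissipation controls
neither the density nor the fluid velocity in $L^2_x$, so the quadratic drag terms are hard to
bound one at a time. Both problems disappear if the two equations are kept together. For
$Z=\big((f^\e-M)/\M,\,u^\e\big)$, the system \eqref{VFP} is exactly
\[
\p_tZ+\cT Z+K^*KZ=K^*(u^\e\otimes Z),
\]
where $\cT$ is skew-symmetric and $\e$ appears only in $\cT$ and $K$. This has the shape of the
Navier-Stokes equations, with $K$ in place of the gradient. The proof simplifies in three ways.
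\begin{itemize}
\item A source $K^*S$ costs only the $L^2_tH^4$ norm of $S$, uniformly in $\e$. All nonlinear terms
are therefore handled by the single inequality
$\|w\phi\|_{H^s}\lesssim\|\n_xw\|_{H^{s-1}}\|\phi\|_{H^s}$.
\item The error of the Hilbert expansion has the form $\e K^*\bar S$. The remainder is then found
by a contraction on $[0,\infty)$, with no local theory and no continuation argument.
\item The micro-macro decomposition is applied only to a linear equation with coefficients
independent of $(t,x)$. We need no equation for the second moments and no induction on velocity
derivatives.
\end{itemize}
The argument also avoids the bounds of $L^{3/2}_x$ and $L^{6/5}_x$ norms by $H^1_x$ norms that are
used for the terms $B_{113}$, $B_{122}$ and $B_{32}$ in \cite{FQW}. Those embeddings do not hold
on $\R^3$.

Several ingredients are borrowed. The expansion \eqref{expansion} is that of \cite{FQW}. The use of
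$Kz$ as the dissipated quantity in Sobolev estimates goes back, for $\e=1$, to \cite{GHMZ}, and the
form ``skew-symmetric plus $K^*K$'' is the usual one in hypocoercivity \cite{Vil}. The cross term
in Lemma \ref{lem:a} is the Kawashima-type term of \cite{DFT,CDM,FQW}. The global fixed point
follows the scheme of Fujita-Kato \cite{FK}; see \cite{HT,HR} for related perturbative arguments
for the Vlasov-Poisson-Fokker-Planck system. Our contribution is to put the whole scaled remainder
equation in the above form and to deduce the theorem from it. No result of these papers is used
in the proofs.

\subsection{Notation}
\begin{itemize}
\item The constants implied by $\lesssim$ and $\sim$ do not depend on $\e$ or $t$. Norms $L^p_t$ are
taken over $[0,\infty)$.
\item $H^s_x$ and $H^s_{x,v}$ are the usual Sobolev spaces. The space $H^s_xH^r_v$ involves up to
$s$ derivatives in $x$ together with up to $r$ in $v$. We write $\cV^s_x$ for the divergence-free
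fields in $H^s_x$, and $\mathcal H^5_{x,v}=\{g:\n_vg\in H^4_{x,v}\}$.
\item For a pair made of a function of $(x,v)$ and a function of $x$, possibly vector or matrix
valued, $\|\cdot\|_4$ is the Hilbert norm of $H^4_{x,v}\times H^4_x$ and $\|\cdot\|_{4,x}$ is that
of $H^4_xL^2_v\times H^4_x$. We use the same symbols for one component, and we set
$\sH=H^4_{x,v}\times\cV^4_x$.
\item $\la\cdot,\cdot\ra_v$ is the inner product of $L^2_v$, and $\la\cdot,\cdot\ra$ is that of
$L^2_{x,v}\times L^2_x$. Also
$\|g\|_\nu^2=\iint\big(|\n_vg|^2+(1+|v|^2)|g|^2\big)\,dv\,dx$.
\item $(\n_xu)_{ij}=\p_{x_i}u_j$, $(w\otimes u)_{ij}=w_iu_j$ and
$(\dv_x\Phi)_j=\sum_i\p_{x_i}\Phi_{ij}$. Pressures are eliminated by the Leray projection $\Ler$,
and equations hold in the sense of distributions.
\end{itemize}

\subsection{Main result}

We begin with the limit system. Put $\kappa=\|m_0^{in}\|_{H^6_x}+\|u_0^{in}\|_{H^5_x}$.

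\begin{proposition}\label{prop:limit}
If $(m_0^{in},u_0^{in})\in H^6_x\times\cV^5_x$ and $\kappa$ is small enough, then \eqref{NSKS} has a
unique solution $(m_0,u_0)\in C([0,\infty);H^6_x\times\cV^5_x)$ with these data. It satisfies
\begin{equation}\label{limit-bound}
\|(m_0,u_0)\|_{L^\infty_t(H^6_x\times H^5_x)}+\|\n_x(m_0,u_0)\|_{L^2_t(H^6_x\times H^5_x)}
+\|\p_t(m_0,u_0)\|_{L^2_t(H^5_x\times H^4_x)}\lesssim\kappa.
\end{equation}
\end{proposition}

As in \cite{FQW}, define the remainder $(g,u)$ by
\begin{equation}\label{expansion}
f^\e=(1+m_0)M+\e(v\cdot J)M+\e g\M,\qquad u^\e=u_0+\e u,\qquad J:=(1+m_0)u_0-\n_xm_0.
\end{equation}
Its moments and its microscopic part are
\begin{equation}\label{moments}
a=\la g,\M\ra_v,\qquad b=\la g,v\M\ra_v,\qquad \bP g=(a+v\cdot b)\M,\qquad g^\perp=(\bI-\bP)g.
\end{equation}
The energy and dissipation functionals are
\begin{align*}
\mathbb E&=\|(g,u)\|_4^2+\|m_0\|_{H^6_x}^2+\|u_0\|_{H^5_x}^2,\\
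\mathbb D&=\cD(g,u)+\|(\n_xm_0,\n_xu_0)\|_{H^5_x}^2+\|(\p_t\n_xm_0,\p_tu_0)\|_{H^4_x}^2,
\end{align*}
where
\[
\cD(g,u)=\frac1{\e^2}\Big(\sum_{|\alpha|+|\beta|\le4}\|\p_x^\alpha\p_v^\beta g^\perp\|_\nu^2
+\|b-\e u\|_{H^4_x}^2\Big)+\|\n_xu\|_{H^4_x}^2+\frac1\e\|\n_xb\|_{H^3_x}^2+\|\n_xa\|_{H^3_x}^2.
\]

\begin{theorem}\label{thm:main}
There is $\delta_0>0$ with the following property. Let $0<\e\le1$,
$(m_0^{in},u_0^{in})\in H^6_x\times\cV^5_x$ and $(g^{in},u^{in})\in H^4_{x,v}\times\cV^4_x$.
Suppose that $\mathbb E(0)\le\delta_0$, or merely that
\begin{equation}\label{small}
\|m_0^{in}\|_{H^6_x}^2+\|u_0^{in}\|_{H^5_x}^2+\e^2\|(g^{in},u^{in})\|_4^2\le\delta_0.
\end{equation}
Then \eqref{VFP} has a unique global solution of the form \eqref{expansion} with
\[
(g,u)\in C([0,\infty);H^4_{x,v}\times\cV^4_x),\qquad (g,u)|_{t=0}=(g^{in},u^{in}).
\]
This solution satisfies
\begin{equation}\label{main-est}
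\sup_{t\ge0}\mathbb E(t)+\int_0^\infty\mathbb D(t)\,dt\lesssim\mathbb E(0).
\end{equation}
Moreover, $\M g\in C([0,\infty);H^2_xH^2_v)$ and
\begin{equation}\label{L2loc}
g\in L^2([0,T);\mathcal H^5_{x,v}),\qquad u\in L^2([0,T);\cV^5_x)\qquad\text{for every }T<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rate}
The solution of Theorem \ref{thm:main} satisfies, for all $t\ge0$ and $x,v\in\R^3$,
\[
|f^\e(t,x,v)-(1+m_0(t,x))M(v)|+|u^\e(t,x)-u_0(t,x)|\lesssim\e\,\mathbb E(0)^{1/2}.
\]
\end{corollary}

\begin{remark}[Comparison with {\cite[Theorem 1.1]{FQW}}]
Our hypotheses are weaker: $u_0^{in}$ need not lie in $H^6_x$, and the remainder may have size
$\sqrt{\delta_0}/\e$. Uniqueness holds in a larger class. The conclusions are those of \cite{FQW},
with two corrections.

(i) In place of $\|g\|_4^2$, the functional $\mathbb E$ of \cite{FQW} contains
$\|g\|_{4,x}^2+\|\n_vg^\perp\|_{H^3_{x,v}}^2+\|(a,b)\|_{H^3_x}$. The last term lacks a square by a
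misprint, since it is squared in the functional $\mathcal E$ stated there to be equivalent. With
the square restored, $\mathbb E$ and $\mathbb D$ of \cite{FQW} are equivalent to ours.

(ii) In \cite{FQW}, \eqref{L2loc} is printed with $T=\infty$. The estimate \eqref{main-est} gives
this except for the $L^2_tL^2_x$ norms of the undifferentiated $a$ and $u$. The next proposition
shows that both assertions are false for $T=\infty$. It plays no role in the proof of the theorem.
\end{remark}

\begin{proposition}\label{prop:counter}
Let $0<\e\le1$ and $m_0=0$, $u_0=0$. There are arbitrarily small $(g^{in},u^{in})\in\sH$ for which
the solution of Theorem \ref{thm:main} has $\n_vg\notin L^2_tL^2_{x,v}$ and $u\notin L^2_tL^2_x$.
\end{proposition}

\subsection{Organization of the paper}
Section \ref{sec:hilbert} derives the remainder equation. Section \ref{sec:energy} contains the
estimates for the limit system and for the linearized equation. Section \ref{sec:proof} proves the
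theorem, the corollary and Proposition \ref{prop:counter}.

\section{Reformulation via Hilbert expansion}\label{sec:hilbert}

\subsection{The factorized system}
Let
\[
A=\n_v+\frac v2,\qquad A^*=-\n_v+\frac v2,\qquad L=A^*\cdot A=-\Delta_v+\frac{|v|^2}4-\frac32.
\]
Then
\begin{equation}\label{ladder}
A+A^*=v,\qquad A\M=0,\qquad A^*\M=v\M,\qquad A\big[(v\cdot w)\M\big]=w\M\quad(w\in\R^3).
\end{equation}
For a pair $z=(g,u)$ with $\dv_xu=0$ and a vector field $w(x)$, define
\[
\cT z=\Big(\frac1\e v\cdot\n_xg,\ 0\Big),\qquad
Kz=\Big(\frac1\e Ag-u\M,\ \n_xu\Big),\qquad
w\otimes z=(wg,\ w\otimes u).
\]
The operator $\cT$ is skew-symmetric. The formal adjoint of $K$ acts on a vector $G(x,v)$ and a
matrix $\Phi(x)$ by
\[
K^*(G,\Phi)=\Big(\frac1\e A^*\cdot G,\ -\Ler\big[\la G,\M\ra_v+\dv_x\Phi\big]\Big).
\]
We write $\cL=\p_t+\cT+K^*K$.

Let $f^\e=M+\M h$. Then
\[
\frac1\e\big[\n_vf^\e+(v-\e u^\e)f^\e\big]=\M\,W,\qquad W:=\frac1\e Ah-u^\e\M-u^\e h.
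\]
The right-hand side of the kinetic equation in \eqref{VFP} is thus $-\e^{-1}\M A^*\cdot W$, and the
drag force is $\la W,\M\ra_v$. Also
$\Delta_xu^\e-u^\e\cdot\n_xu^\e=\dv_x(\n_xu^\e-u^\e\otimes u^\e)$. For $Z=(h,u^\e)$ we have
$(W,\n_xu^\e-u^\e\otimes u^\e)=KZ-u^\e\otimes Z$. Hence \eqref{VFP} is equivalent to
\begin{equation}\label{factorized}
\cL Z=K^*(u^\e\otimes Z).
\end{equation}

\subsection{The remainder system}
The expansion \eqref{expansion} reads $Z=\bar z+\e z$, with
\[
z=(g,u),\qquad \bar z=(m_0\M+\e g_1,\ u_0),\qquad g_1=(v\cdot J)\M.
\]

\begin{lemma}\label{lem:residual}
We have $\cL\bar z-K^*(u_0\otimes\bar z)=\e K^*\bar S$, where $\bar S=(\bar G,-\e\Psi)$ and
\[
\bar G=\n_xg_1-u_0g_1+\e\,\p_tJ\M,\qquad
\Psi=\n_xu_0-u_0\otimes u_0+\n_x\Delta_x^{-1}\p_t(m_0u_0).
\]
\end{lemma}

\begin{proof}
By \eqref{ladder} and the definition of $J$,
\[
K\bar z-u_0\otimes\bar z=\big(-\n_xm_0\M-\e u_0g_1,\ \n_xu_0-u_0\otimes u_0\big).
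\]
Since $\la g_1,\M\ra_v=0$, the fluid component of $\cL\bar z-K^*(u_0\otimes\bar z)$ is
\[
\p_tu_0+\Ler\n_xm_0-\Ler\dv_x(\n_xu_0-u_0\otimes u_0)=0.
\]
In the kinetic component the two terms $\pm\e^{-1}v\cdot\n_xm_0\M$ cancel, leaving
\[
\p_tm_0\M+\e\p_tg_1+v\cdot\n_xg_1-A^*\cdot(u_0g_1).
\]
This equals $A^*\cdot\bar G$, because
\[
v\cdot\n_xg_1=(\dv_xJ)\M+A^*\cdot\n_xg_1,\qquad \p_tm_0+\dv_xJ=0,\qquad
\p_tg_1=A^*\cdot(\p_tJ\M).
\]
On the other hand, $\e K^*\bar S=\big(A^*\cdot\bar G,\,-\e^2\Ler[\p_tJ-\dv_x\Psi]\big)$. Its second
component vanishes, since $\p_tJ-\dv_x\Psi=-\n_x(p_0+\p_tm_0)$ by \eqref{NSKS}.
\end{proof}

Subtract this identity from \eqref{factorized} and divide by $\e$. We find that \eqref{expansion}
solves \eqref{VFP} if and only if
\begin{equation}\label{remainder}
\cL z=K^*S(z),\qquad S(z):=u_0\otimes z+u\otimes\bar z+\e\,u\otimes z-\bar S.
\end{equation}

\section{Energy estimate}\label{sec:energy}

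\subsection{The linear estimate and two elementary tools}
The main estimate concerns \eqref{remainder} with a prescribed source. It is proved in Sections
\ref{subsec:kinetic}--\ref{subsec:linear-proof}.

\begin{proposition}\label{prop:linear}
Let $0<\e\le1$, $0<T<\infty$, $z^{in}\in\sH$ and $S=(G,\Phi)\in L^2(0,T;H^4_{x,v}\times H^4_x)$.
The problem
\begin{equation}\label{linear}
\cL z=K^*S,\qquad z(0)=z^{in}
\end{equation}
has a unique solution $z\in C([0,T];\sH)$. With a constant independent of $\e$ and $T$,
\begin{equation}\label{linear-est}
\|z(t)\|_4^2+\int_0^t\cD(z)\,ds\lesssim Q(t):=\|z^{in}\|_4^2+\int_0^t\|S\|_4^2\,ds,
\qquad 0\le t\le T.
\end{equation}
\end{proposition}

The nonlinear terms need only the next two facts.

\begin{lemma}\label{lem:product}
Let $s\ge3$ be an integer and $w\in H^s_x$. Then
$\|w\phi\|_{H^s}\lesssim\|\n_xw\|_{H^{s-1}_x}\|\phi\|_{H^s}$, where $H^s$ is either $H^s_{x,v}$ or
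$H^s_x$.
\end{lemma}

\begin{proof}
Since $(|\xi|^2+|\xi|^4)^{-1}\in L^1(\R^3)$, we have $\|w\|_{L^\infty_x}\lesssim\|\n_xw\|_{H^1_x}$.
Consider a term $\p_x^\gamma w\,\p_x^{\alpha-\gamma}\p_v^\beta\phi$ of the Leibniz formula, with
$|\alpha|+|\beta|\le s$. If $|\gamma|\le s-2$, bound the first factor in $L^\infty_x$ and the second
in $L^2_{x,v}$. Otherwise bound the first factor in $L^2_x$. The second then carries at most one
derivative, so its $L^\infty_xL^2_v$ norm is $\lesssim\|\phi\|_{H^3}$. The case of $H^s_x$ is the
same.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\Theta$ map a Banach space into itself, and let $\lambda,\mu\ge0$ satisfy
\[
\|\Theta(z)-\Theta(z')\|\le\big(\lambda+\mu\|z\|+\mu\|z'\|\big)\|z-z'\|\quad\text{for all }z,z',
\qquad \lambda+4\mu\|\Theta(0)\|\le\tfrac12.
\]
Then $\Theta$ has a fixed point with $\|z\|\le2\|\Theta(0)\|$.
\end{lemma}

\begin{proof}
On the ball $\|z\|\le2\|\Theta(0)\|$ the map is $\frac12$-Lipschitz. It therefore sends this ball
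into itself, and Banach's theorem applies.
\end{proof}

\subsection{Estimates for the NS-KS system}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The system reads
\[
(\p_t-\Delta_x)m_0=-\dv_x(u_0m_0),\qquad (\p_t-\Delta_x)u_0=-\Ler\dv_x(u_0\otimes u_0).
\]
For data in $H^s_x$ and $F\in L^2_tH^s_x$, the solution $\phi$ of the heat equation with source
$\dv_xF$ or $\Ler\dv_xF$ is continuous in $H^s_x$ and satisfies
\begin{equation}\label{heat}
\frac d{dt}\|\phi\|_{H^s_x}^2+\|\n_x\phi\|_{H^s_x}^2\le\|F\|_{H^s_x}^2.
\end{equation}
Let $X_0$ be the space of $y=(m,w)\in C([0,\infty);H^6_x\times\cV^5_x)$ for which the sum
$\|y\|_{X_0}$ of the first two norms in \eqref{limit-bound} is finite. Lemma \ref{lem:product} with
$s=6$ and $s=5$ gives
\begin{equation}\label{limit-bilinear}
\|wm'\|_{L^2_tH^6_x}+\|w\otimes w'\|_{L^2_tH^5_x}\lesssim\|y\|_{X_0}\|y'\|_{X_0}.
\end{equation}
So Lemma \ref{lem:fixed} applies to the Duhamel map, with $\lambda=0$, $\mu\lesssim1$ and
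$\|\Theta(0)\|_{X_0}\lesssim\kappa$. It yields a solution with $\|(m_0,u_0)\|_{X_0}\lesssim\kappa$.
The equations and \eqref{limit-bilinear} then bound the time derivatives. For uniqueness, apply
\eqref{heat} and Lemma \ref{lem:product} with $s=4$ to the difference of two solutions, and use
Gronwall's lemma.
\end{proof}

\begin{lemma}\label{lem:source}
We have $\sup_{t\ge0}\|\bar z\|_4^2+\int_0^\infty\|\bar S\|_4^2\,dt\lesssim\kappa^2$.
\end{lemma}

\begin{proof}
By \eqref{limit-bound} and Lemma \ref{lem:product}, $J$ is $O(\kappa)$ in $L^\infty_tH^4_x$, and
each of
\[
\n_xJ,\quad u_0\otimes J,\quad \p_t(m_0u_0),\quad \p_tJ,\quad \n_xu_0,\quad u_0\otimes u_0
\]
is $O(\kappa)$ in $L^2_tH^4_x$. This covers everything except the last term of $\Psi$. For that
term, the dual of the embedding $\dot H^1_x\subset L^6_x$ gives
$\|\n_x\Delta_x^{-1}\phi\|_{H^4_x}\lesssim\|\phi\|_{L^{6/5}_x}+\|\phi\|_{H^3_x}$, and
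\[
\|\p_t(m_0u_0)\|_{L^2_tL^{6/5}_x}
\lesssim\|\p_t(m_0,u_0)\|_{L^2_tL^2_x}\|(m_0,u_0)\|_{L^\infty_tL^3_x}\lesssim\kappa^2.\qedhere
\]
\end{proof}

\subsection{\textit{A priori} estimates for the kinetic part}\label{subsec:kinetic}
In Lemmas \ref{lem:x}--\ref{lem:a}, $z=(g,u)$ is a \emph{regular} solution of \eqref{linear}. This
means that all $(x,v)$-derivatives of $z$, $\p_tz$ and $S$ are continuous in time with values in
$L^2$, with any polynomial weight in $v$ on the kinetic components. We use the notation
\eqref{moments} and set
\[
N=\|Kz\|_{4,x}+\|S\|_4.
\]
The first component of \eqref{linear} is
\begin{equation}\label{kinetic}
\e\p_tg+v\cdot\n_xg+\frac1\e Lg-(v\cdot u)\M=A^*\cdot G.
\end{equation}
Recall that $L$ is the harmonic oscillator: the Hermite functions form an orthogonal basis of
$L^2_v$, and those of degree $k$ have eigenvalue $k$. Since $\bP$ projects onto the degrees $0$ and
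$1$, it commutes with $L$, and
\begin{equation}\label{gap}
\|Ag^\perp\|_{L^2_v}^2=\la Lg^\perp,g^\perp\ra_v\ge2\|g^\perp\|_{L^2_v}^2.
\end{equation}

\begin{lemma}\label{lem:x}
We have $\|z(t)\|_{4,x}^2+\int_0^tN^2\,ds\lesssim Q(t)$, and
\begin{equation}\label{coercive}
\frac1\e\Big(\|Ag^\perp\|_{4,x}+\|g^\perp\|_{4,x}+\|b-\e u\|_{H^4_x}+\|\n_xb\|_{H^3_x}\Big)
+\|\n_xu\|_{H^4_x}\lesssim N.
\end{equation}
\end{lemma}

\begin{proof}
The operators $\cT$, $K$ and $K^*$ commute with $\p_x^\alpha$. Testing \eqref{linear} with $z$ in
$H^4_xL^2_v\times H^4_x$ therefore gives
\[
\frac d{dt}\|z\|_{4,x}^2+\|Kz\|_{4,x}^2\le\|S\|_{4,x}^2,
\]
which proves the first claim. The first component of $Kz$ is $\e^{-1}[(b-\e u)\M+Ag^\perp]$. Its
two terms are orthogonal in $L^2_v$, since $\la Ag^\perp,\M\ra_v=\la g^\perp,v\M\ra_v=0$. Now
\eqref{coercive} follows from \eqref{gap} and $\n_xb=\n_x(b-\e u)+\e\n_xu$.
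\end{proof}

\begin{lemma}\label{lem:v}
Let $Y^2=\e^{-2}\sum_{|\alpha|+|\beta|\le4}\|\p_x^\alpha\p_v^\beta g^\perp\|_\nu^2$. Then
$\|g(t)\|_4^2+\int_0^tY^2\,ds\lesssim Q(t)$.
\end{lemma}

\begin{proof}
Put $q=g^\perp/\e$ and apply $\bI-\bP$ to \eqref{kinetic}. This removes $(v\cdot\n_xa)\M$ and
$(v\cdot u)\M$, and gives
\begin{gather*}
\e^2\p_tq+\e v\cdot\n_xq+Lq=A^*\cdot G+\rho,\\
\rho:=\bP\big(v\cdot\n_xg^\perp-A^*\cdot G\big)-(\bI-\bP)\big[v\cdot\n_x(v\cdot b)\M\big].
\end{gather*}
The function $\rho$ is $\M$ times a polynomial in $v$ of degree at most two. Its coefficients are
linear combinations of the entries of $\n_xb$ and of moments of $\n_xg^\perp$ and $G$. By
\eqref{coercive}, they are $O(N)$ in $H^3_x$.

Let $\p=\p_x^\alpha\p_v^\beta$ with $|\alpha|+|\beta|\le4$ and $\beta\ne0$, so that $|\alpha|\le3$.
Then
\begin{gather*}
(\e^2\p_t+\e v\cdot\n_x+L)\p q=A^*\cdot\p G+F,\\
F:=\p\rho+\tfrac12[\p,v]\cdot G-\e[\p,v]\cdot\n_xq-\tfrac14[\p,|v|^2]q.
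\end{gather*}
The commutator $[\p,v]$ has order at most three and constant coefficients. The commutator
$[\p,|v|^2]$ has order at most three and coefficients of size $O(1+|v|)$. Hence
$\|F\|_{L^2_{x,v}}\lesssim N+Y$. Testing with $\p q$ gives
\[
\frac d{dt}\|\p g^\perp\|_{L^2_{x,v}}^2+\|A\p q\|_{L^2_{x,v}}^2\lesssim N^2+(N+Y)\|q\|_4.
\]
For $\beta=0$ we already have $\|A\p q\|_{L^2_{x,v}}\lesssim N$ by \eqref{coercive}. The formula for
$L$ shows that $\|\phi\|_\nu^2\le4\|A\phi\|_{L^2_{x,v}}^2+7\|\phi\|_{L^2_{x,v}}^2$. Summing over
$(\alpha,\beta)$ and using $\|q\|_4\le Y$, we obtain
\begin{equation}\label{garding}
\frac d{dt}\sum_{\beta\ne0}\|\p g^\perp\|_{L^2_{x,v}}^2+\frac14Y^2\le CN^2+C(N+Y)\|q\|_4.
\end{equation}
Split $q$ into its $v$-frequencies above and below $1/\eta$. By Plancherel's theorem and
\eqref{coercive},
\[
\|q\|_4\le\eta\|\n_vq\|_4+C_\eta\|q\|_{4,x}\le\eta Y+C_\eta'N.
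\]
For a small fixed $\eta$, the right-hand side of \eqref{garding} is thus at most
$\frac18Y^2+C'N^2$. We integrate in time and use Lemma \ref{lem:x}. The claim follows because
$\|\bP g\|_4\lesssim\|g\|_{4,x}$, so that
$\|g\|_4^2\sim\|g\|_{4,x}^2+\sum_{\beta\ne0}\|\p g^\perp\|_{L^2_{x,v}}^2$.
\end{proof}

\subsection{\textit{A priori} estimate for the macroscopic part}
The only term of $\cD$ still missing is $\n_xa$.

\begin{lemma}\label{lem:a}
We have $\int_0^t\|\n_xa\|_{H^3_x}^2\,ds\lesssim Q(t)$.
\end{lemma}

\begin{proof}
Testing \eqref{kinetic} with $\M$ and $v\M$ in $L^2_v$ gives $\e\p_ta+\dv_xb=0$ and
\[
\e\p_tb+\n_xa=r:=\la G,\M\ra_v-\frac{b-\e u}\e-\dv_x\la g^\perp,v\otimes v\M\ra_v.
\]
By \eqref{coercive}, $\|r\|_{H^3_x}+\|\dv_xb\|_{H^3_x}\lesssim N$. Therefore
\[
\e\frac d{dt}\la b,\n_xa\ra_{H^3_x}+\|\n_xa\|_{H^3_x}^2
=\la r,\n_xa\ra_{H^3_x}+\|\dv_xb\|_{H^3_x}^2\le\frac12\|\n_xa\|_{H^3_x}^2+CN^2.
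\]
Since $|\la b,\n_xa\ra_{H^3_x}|\lesssim\|g\|_{4,x}^2$, it remains to integrate and use Lemma
\ref{lem:x}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}\label{subsec:linear-proof}
Lemmas \ref{lem:x}--\ref{lem:a} prove \eqref{linear-est} for regular solutions. What remains is
qualitative, so we fix $\e$.

\textbf{Step 1: Existence.}
Let $E_k$ be the space of pairs $(g,u)$ with $\dv_xu=0$ and with $x$-frequencies in a fixed ball,
normed by $\|(1+L)^{k/2}g\|_{L^2_{x,v}}+\|u\|_{L^2_x}$. Write $\cT+K^*K=\Lambda+B$, where
\[
\Lambda z=(\e^{-2}Lg,\ 0),\qquad
Bz=\big(\e^{-1}v\cdot(\n_xg-u\M),\ u-\Delta_xu-\e^{-1}\Ler b\big).
\]
On Hermite functions of degree $n$, the operators $A$ and $A^*$ shift the degree by one and have
norm $O(\sqrt{n+1})$. Since $v=A+A^*$, the map $B:E_{k+1}\to E_k$ is bounded. Likewise the norms
$E_k$ together control all derivatives with all polynomial weights in $v$. By the spectral theorem,
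$e^{-t\Lambda}:E_k\to E_{k+1}$ has norm $O(1+t^{-1/2})$, which is integrable on $[0,T]$.

Suppose that $z^{in}$ and $S$ have $x$-frequencies in the ball, that their kinetic components are
Schwartz in $v$, and that $S$ is smooth in $t$. Picard iteration for
\[
z(t)=e^{-t\Lambda}z^{in}+\int_0^te^{-(t-s)\Lambda}\big(K^*S-Bz\big)(s)\,ds
\]
then converges in $C([0,T];E_k)$ for every $k$, and gives a regular solution. As the ball grows,
such data are dense in $\sH\times L^2(0,T;H^4_{x,v}\times H^4_x)$. Applying \eqref{linear-est} to
differences, we pass to the limit and obtain a solution satisfying \eqref{linear-est} for all data.

\textbf{Step 2: Uniqueness.}
Let $z\in C([0,T];\sH)$ satisfy $\cL z=0$ and $z(0)=0$, and let $t_0\in(0,T]$. The construction of
Step 1 also works with $-\cT$ in place of $\cT$. After reversing time, it gives regular solutions
of $-\p_t\zeta-\cT\zeta+K^*K\zeta=0$ on $[0,t_0]$ for a dense set of values $\zeta(t_0)$. As $\zeta$
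decays rapidly in $v$, we may integrate by parts to get $\frac d{dt}\la z,\zeta\ra=0$. Hence
$z(t_0)=0$. \qed

\section{Proof of main result}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $X$ be the Banach space of $z=(g,u)\in C([0,\infty);\sH)$ with
\[
\|z\|_X=\sup_{t\ge0}\|z(t)\|_4+\|\n_xu\|_{L^2_tH^4_x}<\infty.
\]
Write $L^2_tH^4$ for $L^2_t(H^4_{x,v}\times H^4_x)$. Lemmas \ref{lem:product} and \ref{lem:source}
and the bound \eqref{limit-bound} give
\begin{equation}\label{bilinear}
\|u\otimes z'\|_{L^2_tH^4}\lesssim\|z\|_X\|z'\|_X,\qquad
\|\bar z\|_X+\|\bar S\|_{L^2_tH^4}\lesssim\kappa.
\end{equation}
For $z\in X$, let $\Theta(z)$ solve \eqref{linear} on $[0,\infty)$ with data
$z^{in}=(g^{in},u^{in})$ and with the source $S(z)$ of \eqref{remainder}. By Proposition
\ref{prop:linear} and \eqref{bilinear}, $\Theta$ maps $X$ into itself, and
\begin{align*}
\|\Theta(0)\|_X&\le C(\|z^{in}\|_4+\kappa),\\
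\|\Theta(z)-\Theta(z')\|_X&\le C\big(\kappa+\e\|z\|_X+\e\|z'\|_X\big)\|z-z'\|_X,
\end{align*}
with $C$ independent of $\e$. By \eqref{small}, $\kappa+\e\|\Theta(0)\|_X\lesssim\sqrt{\delta_0}$.
So for $\delta_0$ small, Lemma \ref{lem:fixed} gives a global solution $z$ of \eqref{remainder}
with $\|z\|_X\lesssim\mathbb E(0)^{1/2}$ and $\e\|z\|_X\lesssim1$.

By \eqref{bilinear} again, $\|S(z)\|_{L^2_tH^4}\lesssim\mathbb E(0)^{1/2}$. Now \eqref{linear-est}
and \eqref{limit-bound} give \eqref{main-est}. The bound
\[
\|\n_vg\|_4^2+\|u\|_{H^5_x}^2\lesssim\cD(z)+\|z\|_4^2
\]
gives \eqref{L2loc}. Multiplication by $\M$ is bounded from $H^4_{x,v}$ to $H^2_xH^2_v$, which
gives the continuity of $\M g$.

Finally, let $z'\in C([0,T];\sH)$ be any solution of \eqref{remainder} with the same data. By Lemma
\ref{lem:product}, $\|S(z)-S(z')\|_4\le C'\|z-z'\|_4$ on $[0,T]$, with $C'$ depending on the two
solutions. Proposition \ref{prop:linear} applied to $z-z'$, followed by Gronwall's lemma, shows
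that $z'=z$. \qed

\subsection{Proof of Corollary \ref{cor:rate}}
By the Cauchy-Schwarz inequality, functions in $H^2_xH^2_v$ or $H^2_x$ have integrable Fourier
transforms. They are therefore continuous and bounded, and they vanish at infinity. Thus
\eqref{expansion} satisfies the far-field condition, and
\[
|f^\e-(1+m_0)M|+|u^\e-u_0|\lesssim\e\big(\|J\|_{H^2_x}+\|(g,u)\|_4\big)
\lesssim\e\,\mathbb E(0)^{1/2}
\]
by \eqref{main-est}. \qed

\subsection{Proof of Proposition \ref{prop:counter}}
Let $\omega(x)=(-x_2,x_1,0)$. For small $\theta>0$, take
\[
g^{in}=\theta(1+|x|^2)^{-1}\M,\qquad u^{in}=\theta(1+|x|^2)^{-3/2}\omega(x).
\]
This pair belongs to $\sH$. The solution satisfies $\cL z=\e K^*(u\otimes z)$ and is bounded in
$L^2$. We follow its mass and momentum at a large scale $R\ge1$, using perturbed test functions as
is customary in diffusion limits.

Put $\varphi=R^{-3/2}e^{-|x|^2/R^2}$ and $\psi=R^{-1}\varphi\,\omega$. Then $\dv_x\psi=0$, and
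\[
\|\n_x^k(\varphi,\psi)\|_{L^2_x}\lesssim R^{-k}\quad(k=0,1,2),\qquad
\|\n_x(\varphi,\psi)\|_{L^\infty_x}\lesssim R^{-5/2}.
\]
With $D=v\cdot\n_x$, define
\[
\zeta_1=\big((\varphi+\e D\varphi)\M,\ 0\big),\qquad
\zeta_2=\Big(\big(\e\,v\cdot\psi+\tfrac{\e^2}2D(v\cdot\psi)\big)\M,\ \psi\Big).
\]
Since $\dv_x\psi=0$, the function $D(v\cdot\psi)\M$ has pure Hermite degree two. By \eqref{ladder},
\begin{align*}
K\zeta_1&=(\n_x\varphi\M,\ 0),&(\cT-K^*K)\zeta_1&=(D^2\varphi\M,\ 0),\\
K\zeta_2&=\big(\tfrac\e2A[D(v\cdot\psi)\M],\ \n_x\psi\big),&
(\cT-K^*K)\zeta_2&=\big(\tfrac\e2D^2(v\cdot\psi)\M,\ \Delta_x\psi\big).
\end{align*}
The functions $I_j(t)=\la z(t),\zeta_j\ra$ satisfy
\[
I_j'=\la z,(\cT-K^*K)\zeta_j\ra+\e\la u\otimes z,K\zeta_j\ra.
\]
Let $\sigma_1=\|g\|_{L^2_{x,v}}$ and $\sigma_2=\|u\|_{L^2_x}+\|g-a\M\|_{L^2_{x,v}}$. The kinetic
components of $\zeta_2$ and $(\cT-K^*K)\zeta_2$ are orthogonal to $\M$ in $L^2_v$. Hence, for
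$j=1,2$,
\[
|I_j|\lesssim\sigma_j,\qquad |I_j'|\lesssim R^{-2}\sigma_j,
\]
uniformly in $R$. If $\sigma_j\in L^2_t$, then $I_j\in H^1(0,\infty)$ and
\[
I_j(0)^2\le2\int_0^\infty|I_jI_j'|\,dt\lesssim R^{-2}\|\sigma_j\|_{L^2_t}^2.
\]
However, $I_1(0)=\theta\int(1+|x|^2)^{-1}\varphi\,dx$ and $I_2(0)=\int u^{in}\cdot\psi\,dx$ have
nonnegative integrands. Restricting them to $R\le|x|\le2R$ gives $I_j(0)\gtrsim\theta R^{-1/2}$.
This is a contradiction for large $R$, so $\sigma_1,\sigma_2\notin L^2_t$.

Since $\|\bP g\|_{L^2_{x,v}}\lesssim\|\n_v\bP g\|_{L^2_{x,v}}$ and $b=(b-\e u)+\e u$, we have
\[
\sigma_1^2\lesssim\|\n_vg\|_{L^2_{x,v}}^2+\cD(z),\qquad \sigma_2^2\lesssim\|u\|_{L^2_x}^2+\cD(z).
\]
As $\cD(z)\in L^1_t$ by \eqref{main-est}, the proposition follows. \qed

\end{document}
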